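\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Huf}{H_0^{\mathrm{uf}}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Classification of uniform Roe algebras of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

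\begin{abstract}
We study how much of an amenable group is remembered by the ordered $K_0$-group of its uniform Roe algebra. For a finitely generated virtually nilpotent group, we prove that it determines the asymptotic cone up to isomorphism of Carnot groups. It follows that ordered $K_0$ is a complete invariant for the uniform Roe algebras of infinite groups of Carnot type. These include all infinite finitely generated groups that are virtually abelian or virtually two-step nilpotent.

We also show that no such classification holds for all amenable groups. The uniform Roe algebras of all lamplighter groups over $\Z$ have the same ordered $K_0$-group with unit, and there are two non-isomorphic ones with the same Elliott invariant.
\end{abstract}

\maketitle

\section{Introduction}

The uniform Roe algebra $C^*_u(\Gamma)\cong\ell^\infty(\Gamma)\rtimes_r\Gamma$ of a countable group is now known to remember all of its large-scale geometry. Following work of \v{S}pakula--Willett \cite{SW} and White--Willett \cite{WW} on spaces with property A, it was shown in \cite{BBFKVW} that Morita equivalence of uniform Roe algebras corresponds to coarse equivalence. Vignati \cite{Vig} then showed that isomorphism corresponds to bijective coarse equivalence. These theorems start from the whole algebra. A classification in the sense of Elliott asks for more, namely that $K$-theory should already suffice.

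Li and Liao \cite{LL} obtained such a classification for countable locally finite groups, whose uniform Roe algebras are AF. They also pointed out that it fails for non-amenable groups, where $K_0$ may vanish. This leaves the amenable groups that are not locally finite, for which we know of no earlier classification result, positive or negative. The abstract $K$-groups carry very little here. For instance, Fanning and Aktas \cite{FA} showed that $K_0(C^*_u(\Z^n))$ is the same rational vector space for all odd $n$. Our main result says that the order on $K_0$ carries a great deal. We write $\Gamma_\infty$ for the asymptotic cone of a virtually nilpotent group $\Gamma$, which is a Carnot group.

\begin{thm}[Theorem \ref{thm:cone}]\label{thm:A}
Let $\Gamma$ and $\Lambda$ be infinite finitely generated virtually nilpotent groups. If $K_0(C^*_u(\Gamma))$ and $K_0(C^*_u(\Lambda))$ are isomorphic as ordered groups, then $\Gamma_\infty\cong\Lambda_\infty$ as Carnot groups.
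\end{thm}

Thus ordered $K_0$ determines the degree of growth, the Hirsch length and the dimensions of all layers of $\Gamma_\infty$. Quasi-isometric groups have Morita equivalent uniform Roe algebras, so Theorem \ref{thm:A} strengthens Pansu's theorem \cite{Pan89} that $\Gamma_\infty$ is a quasi-isometry invariant. A strengthening in another direction, to integrable measure equivalence, is due to Austin \cite{Aus} (see also \cite{Can}).

Say that $\Gamma$ is \emph{of Carnot type} if some finite-index subgroup is a lattice in a Carnot group. Among finitely generated groups, this covers the virtually abelian and the virtually two-step nilpotent groups, the free nilpotent groups, and the unitriangular groups over $\Z$.

\begin{thm}[Theorem \ref{thm:class}]\label{thm:B}
For infinite groups $\Gamma$ and $\Lambda$ of Carnot type, the following are equivalent:
\begin{enumerate}
\item there is a bijective coarse equivalence $\Gamma\to\Lambda$;
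\item some $*$-isomorphism $C^*_u(\Gamma)\to C^*_u(\Lambda)$ carries $\ell^\infty(\Gamma)$ onto $\ell^\infty(\Lambda)$;
\item $C^*_u(\Gamma)\cong C^*_u(\Lambda)$;
\item the ordered $K_0$-groups of the two algebras are isomorphic by a map preserving $[1]_0$;
\item the ordered $K_0$-groups of the two algebras are isomorphic;
\item $\Gamma_\infty\cong\Lambda_\infty$.
\end{enumerate}
\end{thm}

The classification breaks down already for metabelian groups.

\begin{thm}[Theorem \ref{thm:lamp}]\label{thm:C}
Up to isomorphism, the ordered $K_0$-group with unit of $C^*_u(L\wr\Z)$ does not depend on the non-trivial finite group $L$. The uniform Roe algebras of $(\Z/2)\wr\Z$ and $(\Z/2)^3\wr\Z$ have isomorphic Elliott invariants, but are not isomorphic.
\end{thm}

The difficulty in Theorem \ref{thm:A} is that an abstract isomorphism of $K_0$-groups comes with no map between the groups and with no continuity. We extract from the order a Boolean algebra $\cB(\Gamma)$ of subsets with small boundary. An isomorphism $\cB(\Lambda)\cong\cB(\Gamma)$ turns Lebesgue measure on a piece of $\Gamma_\infty$ into a finitely additive measure on $\Lambda$. We show that, at some location and scale, part of this measure is an absolutely continuous measure on $\Lambda_\infty$. This gives a measurable map from $\Gamma_\infty$ to $\Lambda_\infty$. It need not be continuous, but it can be differentiated, and its derivative is an isomorphism.

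Section 2 fixes notation and defines $\cB(\Gamma)$. Section 3 develops the geometry of small boundaries in nilpotent groups, and Section 4 recovers $\Gamma_\infty$ from $\cB(\Gamma)$. In Section 5 we relate $\cB(\Gamma)$ to $K$-theory and prove Theorems \ref{thm:A} and \ref{thm:B}. Lamplighter groups are treated in Section 6.

\section{Preliminaries}

From now on discrete groups are infinite and finitely generated, except for the lamp groups $L$. We fix a finite symmetric generating set $S$, and use the Cayley graph with edges $\{x,xs\}$, its metric $d$, and closed balls $B(x,r)$. The set of edges leaving $A$ is $\partial A$. The letter $F$ always denotes a finite subset, and $f(F)=\sum_{x\in F}f(x)$. Positive constants $C,c$ may change from line to line.

The algebra $C^*_u(\Gamma)$ is the norm closure of the finite propagation operators on $\ell^2(\Gamma)$. If $\Gamma_0\le\Gamma$ has index $k$, then $C^*_u(\Gamma)\cong M_k(C^*_u(\Gamma_0))$.

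For $f,g\in\ell^\infty(\Gamma,\R)$, write $f\preceq g$ if there is $C$ with
\[ f(F)\le g(F)+C|\partial F|\qquad\text{for all }F. \]
Write $f\sim g$ if $f\preceq g\preceq f$. The ordered vector space $\ell^\infty(\Gamma,\R)/\!\sim$ is the uniformly finite homology group $\Huf(\Gamma)$, as the next lemma shows (see \cite{BW,Why}). A \emph{flow} is an antisymmetric function $\zeta$ on oriented edges, and $\dv\zeta(x)=\sum_y\zeta(x,y)$. Clearly $\dv\zeta\sim0$ if $\zeta$ is bounded.

\begin{lem}\label{lem:flow}
If $f\preceq0$, then $f\le\dv\zeta$ for a bounded flow $\zeta$, and if $f\sim0$ one can achieve equality. If $f$ is integer-valued, $\zeta$ can be taken integer-valued. Every class in $\Huf(\Gamma)$ contains an integer-valued function.
\end{lem}
\begin{proof}
Collapse the complement of $B(e,n)$ to one vertex, at which no condition is imposed. The max-flow min-cut theorem gives the required flows, with a bound independent of $n$. For the last claim, push fractional parts towards the collapsed vertex along a spanning tree. This gives $|\zeta|\le1$ with $f-\dv\zeta$ integral on $B(e,n)$. In each case, take a pointwise limit.
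\end{proof}

\begin{defn}
A set $A\subseteq\Gamma$ is \emph{negligible} if $1_A\preceq0$. It is \emph{Carleson} if
\[ \|A\|:=\sup_{F\ne\emptyset}\frac{|\partial(A\cap F)|}{|\partial F|}<\infty. \]
A partition $\{D_i\}$ of $\Gamma$ is \emph{Carleson} if $\sum_i|\partial(D_i\cap F)|\le C|\partial F|$ for all $F$.
\end{defn}

Let $A^\flat$ be the set of points of $A$ with a neighbour outside $A$. Since
\[ |A^\flat\cap F|\le|\partial(A\cap F)|\le|\partial F|+|S|\,|A^\flat\cap F|, \]
the set $A$ is Carleson exactly when $A^\flat$ is negligible. We have $\|A\cap A'\|\le\|A\|\|A'\|$ and $\|A^c\|\le\|A\|+1$. So the Carleson sets form a Boolean algebra, in which the negligible sets form an ideal. We denote the quotient by $\cB(\Gamma)$. It is immediate from the definitions that, for a Carleson partition $\{D_i\}$,
\begin{equation}\label{eq:glue}
\sup_i\|A_i\|<\infty\quad\Longrightarrow\quad\bigcup_i(D_i\cap A_i)\text{ is Carleson.}
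\end{equation}

\begin{lem}\label{lem:half}
Let $\xi:\Gamma\to\R$ be a homomorphism with $\max_S|\xi|=1$, and let $u:\Gamma\to\R$ be $\frac12$-Lipschitz. Then $A=\{\xi+u>0\}$ satisfies $\|A\|\le1+3|S|$.
\end{lem}
\begin{proof}
Choose $s\in S$ with $\xi(s)=1$. The function $\xi+u$ increases by at least $\frac12$ at each step of a line $y\langle s\rangle$, and its values on $A^\flat$ lie in $(0,\frac32]$. Hence each line meets $A^\flat$ at most three times. Each line that meets $F$ contains an edge of $\partial F$, so $|A^\flat\cap F|\le3|\partial F|$.
\end{proof}

A \emph{Carnot group} $G$ is a simply connected nilpotent Lie group whose Lie algebra has a grading $V_1\oplus V_2\oplus\cdots$ generated by the \emph{horizontal} layer $V_1$. It has dilations $\delta_t$, a left-invariant Carnot--Carath\'eodory metric $d$, and a Haar measure $\vol$. Dilations scale $\vol$ by $t^Q$, where $Q=\sum i\dim V_i$.

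Let $\Gamma$ be torsion-free nilpotent. Then $\Gamma_\infty$ is the Carnot group obtained by grading the Lie algebra of its Mal'cev completion along the lower central series, and $Q$ is the growth degree of $\Gamma$. We use Pansu's theorem in the following form \cite{Pan83,Bre}. For a suitable $d$ there are maps $j_r:\Gamma\to\Gamma_\infty$, $r\ge1$, with $j_r(e)=e$ and these properties.
\begin{itemize}
\item For each $M$, uniformly in $x,y\in B(e,Mr)$ as $r\to\infty$,
\[ d(j_rx,j_ry)-d(x,y)/r\to0,\qquad d\bigl(j_r(xy),j_r(x)j_r(y)\bigr)\to0. \]
\item The image under $j_r$ of $r^{-Q}$ times counting measure converges vaguely to a Haar measure.
\item For each homomorphism $\xi:\Gamma\to\R$ there is a continuous homomorphism $\xi_\infty:\Gamma_\infty\to\R$ with $\xi_\infty\circ j_r=\xi/r$.
\end{itemize}
For virtually nilpotent $\Gamma$, one defines $\Gamma_\infty$ using any torsion-free nilpotent subgroup of finite index.

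Fix a basis $X_1,\dots,X_m$ of $V_1$. For $f\in L^1(G)$ put
\[ \Per(f)=\sum_a\ \sup_{s>0}\frac1s\int_G|f(x\exp sX_a)-f(x)|\,dx, \]
and put $\Per(E)=\Per(1_E)$. This is a lower semicontinuous seminorm with values in $[0,\infty]$. By subadditivity the suprema are limits as $s\to0$. The union, intersection and difference of $E$ and $E'$ have perimeter at most $\Per(E)+\Per(E')$.

Every $g\in G$ is a product of elements $\exp(s_iX_{a_i})$ with $\sum|s_i|\le Cd(e,g)$. Hence $\|1_{Eg}-1_E\|_1\le Cd(e,g)\Per(E)$. Averaging over a ball of volume $2\vol(E)$ gives the first of the inequalities
\begin{equation}\label{eq:per}
\vol(E)^{1-1/Q}\le C\Per(E),\qquad \sum_{i=1}^k\Per(E_i)\le4\max_J\Per\Bigl(\bigcup_{i\in J}E_i\Bigr).
\end{equation}
In the second, the $E_i$ are disjoint. It follows by choosing $J$ at random: two points are separated by at most two of the $E_i$, and if they are separated by one, then the random union separates them with probability $\frac12$.

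\section{Nilpotent groups and Carleson sets}

In this section $\Lambda$ is torsion-free nilpotent of growth degree $Q\ge2$. We have $cr^Q\le|B(x,r)|\le Cr^Q$ for $r\ge1$, and $|F|^{1-1/Q}\le C|\partial F|$ by \cite{CS}. By the pigeonhole principle, for each $x$ and $r\ge1$ some ball about $x$ with radius in $[r,2r]$ has at most $Cr^{Q-1}$ boundary edges. We call such a ball \emph{good}.

For a constant $\gamma\in(0,1)$ and $y\in F$, let $\rho_F(y)$ be the least integer $r\ge1$ with $|F\cap B(y,r)|\le\gamma r^Q$. Part (2) below is a form of the classical boxing inequality, and the proof is the usual density argument for minimal surfaces.

\begin{lem}\label{lem:cover}
For a suitable $\gamma$, fixed from now on, the following hold.
\begin{enumerate}
\item $\sum_{y\in F}1/\rho_F(y)\le C|\partial F|$ for all $F$.
\item If $f\ge0$ and $f(B(x,r))\le Kr^{Q-1}$ for all $x$ and $r\ge1$, then $f\preceq0$.
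\end{enumerate}
\end{lem}
\begin{proof}
Both claims follow if we partition $F$ into sets $A_i\subseteq B(y_i,s_i)$ such that $\rho_F\ge1+s_i$ on $A_i$ and $\sum(1+s_i)^{Q-1}\le C|\partial F|$.

Choose $y\in F$ minimizing $r=\rho_F(y)$. Put $A_s=F\cap B(y,s)$ and $v(s)=|A_s|$. The number $n_s$ of edges between $A_s$ and $F\setminus A_s$ is at most $|S|(v(s+1)-v(s))$. Suppose that $n_s>\frac13|\partial A_s|$ for all integers $0\le s<r$. Then $v(s+1)\ge v(s)+cv(s)^{1-1/Q}$, so $v(r)>(c'r)^Q$. This is impossible if we take $\gamma\le(c')^Q$. Hence for some $s<r$,
\[ |\partial(F\setminus A_s)|=|\partial F|-|\partial A_s|+2n_s\le|\partial F|-\tfrac13|\partial A_s|. \]
Since $s<r$ we have $|A_s|>\gamma s^Q$, and so $(1+s)^{Q-1}\le C|\partial A_s|$. Also $\rho_F\ge r\ge1+s$ on $A_s$. Remove $A_s$ and repeat, noting that $\rho_{F'}\le\rho_F$ for $F'\subseteq F$.
\end{proof}

We use cubes in the style of Christ \cite{Chr}. Let $Z_0=\Lambda$, and let $Z_k\ni e$ be a maximal subset of $Z_{k-1}$ with mutual distances at least $10^k$. Assign to each point of $Z_{k-1}$ a nearest point of $Z_k$ as its parent. The set of descendants in $Z_0$ of a point $z\in Z_k$ is a \emph{cube} $R$ of generation $k$, with centre $z_R=z$ and size $\ell(R)=10^k$. The cubes of each generation partition $\Lambda$, these partitions are nested, and
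\[ B(z_R,\ell(R)/3)\subseteq R\subseteq B(z_R,\tfrac{10}9\ell(R)). \]
Each cube has at most $b$ children, for some constant $b$.

\begin{defn}
A family $\cS$ of cubes is \emph{Carleson} if there is $K$ such that
\[ \sum_{R\in\cS,\ R\subseteq P}\ell(R)^{Q-1}\le K\ell(P)^{Q-1}\quad\text{for every cube }P. \]
It is \emph{admissible} if it also covers $\Lambda$. In that case $R_\cS(y)$ denotes the smallest member of $\cS$ containing $y$, and the fibres of $R_\cS$ are the \emph{cells} of $\cS$.
\end{defn}

The family $\cS_0$ of cubes containing $e$ is admissible. A ball of radius $r$ is covered by boundedly many cubes of size comparable to $r$. So Lemma \ref{lem:cover}(2) shows that, for a Carleson family $\cS$ and any $t$,
\begin{equation}\label{eq:small}
\bigcup\{B(z_R,8\ell(R)):R\in\cS,\ \ell(R)\le t\}\quad\text{is negligible.}
\end{equation}

Cubes may have rough boundaries. The next lemma replaces cells by Carleson partitions.

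\begin{lem}\label{lem:label}
Let $\cS$ be admissible. There are finitely many maps $\kappa_i:\Lambda\to\cS$ such that
\begin{enumerate}
\item the fibres of each $\kappa_i$ form a Carleson partition;
\item $d(y,z_{\kappa_i(y)})\le8\ell(\kappa_i(y))$ for all $i$ and $y$;
\item for each $y$ there is $i$ with $R_\cS(y)=\kappa_i(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Call $R\in\cS$ an allowed label at $y$ if $d(y,z_R)\le3\ell(R)$ and $\ell(R)\le\ell(R_\cS(y))$. Each point has finitely many allowed labels. Well-order $\cS$ so that sizes are non-decreasing. For $t\in[2,3]$, let $\lambda_t(y)$ be the first $R$ with $d(y,z_R)\le t\ell(R)$. This label is allowed. Say that an edge is \emph{cut} if its ends have different labels. For uniformly random $t$, a given edge at $y$ is cut by $\lambda_t$ with probability at most
\[ \varepsilon(y)=\sum\{1/\ell(R):R\in\cS,\ d(y,z_R)\le4\ell(R)\}. \]
Cubes of size at most $r$ contribute at most $Cr^{Q-1}$ to $\varepsilon(B(x,r))$, since $\cS$ is Carleson. Each generation of size $\ell>r$ contributes at most $Cr^Q/\ell$. Hence $\varepsilon\preceq0$ by Lemma \ref{lem:cover}(2).

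Among allowed labellings, minimize the number of cut edges meeting $B(e,n)$, and let $\lambda$ be a pointwise limit of minimizers. Replacing $\lambda$ by $\lambda_t$ on $F$ cannot reduce the number of cut edges meeting $F$. That number is therefore at most $|\partial F|+|S|\varepsilon(F)\le C|\partial F|$. So the fibres of $\lambda$ form a Carleson partition.

If $\lambda(y)=R$, then $R_\cS(y)$ is determined by the cube of size $\ell(R)$ containing $y$, and there are boundedly many possibilities for that cube. So $R_\cS$ takes boundedly many values on each fibre of $\lambda$. Let the $\kappa_i$ be constant on the fibres and list these values, with repetitions if necessary. Property (2) follows from the triangle inequality.
\end{proof}

Conversely, cells can almost separate any given Carleson sets. This is a quantitative relative of Ambrosio's density theorem for sets of finite perimeter \cite{Amb}.

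\begin{lem}\label{lem:sep}
There is $M_0=M_0(\Lambda)$ with the following property. For any partition of $\Lambda$ into finitely many Carleson sets, there is an admissible family each of whose cells meets at most $M_0$ of these sets.
\end{lem}
\begin{proof}
Let $D$ be Carleson. Call a cube $R$ \emph{sparse} if $|D\cap B(z_R,4\ell(R))|\le\gamma\ell(R)^Q$. Let $\cS_D$ consist of the sparse cubes that have a non-sparse child. We claim that $\cS_D$ is Carleson.

Fix a cube $P$, and let $F$ be a good ball about $z_P$ with radius in $[4\ell(P),8\ell(P)]$. If $R\in\cS_D$ and $R\subseteq P$, then $D_R=D\cap B(z_R,2\ell(R))$ lies in $F$. It has at least $c\ell(R)^Q$ points because of the non-sparse child, and $\rho_{D\cap F}\le\ell(R)$ on it because $R$ is sparse. A point belongs to boundedly many $D_R$ of each generation. Thus
\[ \sum_{R\in\cS_D,\ R\subseteq P}\ell(R)^{Q-1}\le C\sum_R\frac{|D_R|}{\ell(R)}\le C\sum_{y\in D\cap F}\frac1{\rho_{D\cap F}(y)}\le C|\partial(D\cap F)|. \]
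The last term is at most $C\|D\|\ell(P)^{Q-1}$, which proves the claim.

Let $\cS$ be the union of $\cS_0$ and the families $\cS_D$, for $D$ in the given partition. Suppose that $y\in D$ and that $R=R_\cS(y)$ is not a singleton. The cube $\{y\}$ is not sparse for $D$. Hence the child of $R$ containing $y$ is not sparse either, since otherwise a member of $\cS_D$ smaller than $R$ would contain $y$. It follows that $|D\cap B(z_R,2\ell(R))|\ge c\ell(R)^Q$. This can hold for only boundedly many disjoint sets $D$.
\end{proof}

We now pass to the asymptotic cone.

\begin{prop}\label{prop:pi}
Let $\Gamma$ be torsion-free nilpotent of growth degree $Q\ge2$. There are a set $\Omega\subseteq\Gamma_\infty$ of finite positive measure and a unital Boolean homomorphism $\pi$ from $\cB(\Gamma)$ to the measure algebra of $\Omega$ such that
\begin{enumerate}
\item every set in the range of $\pi$ has finite perimeter;
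\item $\cB(\Gamma)$ has finite partitions of unity all of whose members have images of arbitrarily small measure.
\end{enumerate}
\end{prop}
\begin{proof}
Put $r_n=10^n$, and apply Lemma \ref{lem:label} to the family $\cS_0$ of $\Gamma$. The cell of its cube of size $r_n$ has at least $cr_n^Q$ points. So there is a Carleson partition $\{W_n\}$ with $W_n\subseteq B(e,8r_n)$, and with $|W_n|\ge cr_n^Q$ for all $n$ in some non-principal ultrafilter. All limits below are taken along this ultrafilter. Testing against a good ball gives $|\partial W_n|\le Cr_n^{Q-1}$.

For a Carleson set $A$, put $A_n=A\cap W_n$. The image under $j_{r_n}$ of $r_n^{-Q}$ times counting measure on $A_n$ converges to a measure with a density $0\le f_A\le1$ of bounded support. The map $A\mapsto f_A$ is additive and vanishes on negligible sets, and $f_\Gamma\ne0$. Moreover,
\[ |A_ng\,\triangle\,A_n|\le2d(e,g)|\partial A_n|\le C\|A\|\,d(e,g)\,r_n^{Q-1}\qquad(g\in\Gamma). \]
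In the limit this gives $\Per(f_A)<\infty$. Summing over $g\in B(e,2\eta r_n)$ before passing to the limit gives
\[ \eta^{-Q}\iint_{d(x,y)<\eta}f_A(x)(1-f_A(y))\,dx\,dy\le C\|A\|\eta. \]
Letting $\eta\to0$, we find that $f_A$ is the indicator of a set $\pi(A)$. Put $\Omega=\pi(\Gamma)$.

For (2), choose $\xi$ as in Lemma \ref{lem:half}. The set $\bigcup_n(W_n\cap\{\xi>tr_n\})$ is Carleson by \eqref{eq:glue}, and its image is $\Omega\cap\{\xi_\infty>t\}$. Such sets cut $\Omega$ into arbitrarily thin slabs.
\end{proof}

\section{Recovering the asymptotic cone}

This section is devoted to the following theorem.

\begin{thm}\label{thm:boolean}
Let $\Gamma$ and $\Lambda$ be torsion-free nilpotent groups of growth degree at least two. If $\cB(\Gamma)\cong\cB(\Lambda)$, then $\Gamma_\infty\cong\Lambda_\infty$.
\end{thm}

Write $G=\Gamma_\infty$ and $H=\Lambda_\infty$. By symmetry we may assume that the growth degree $Q$ of $\Lambda$ is at least the growth degree $Q'$ of $\Gamma$. Put $\theta=1-1/Q$. All cubes below are cubes of $\Lambda$.

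Compose the isomorphism with the map of Proposition \ref{prop:pi}, and normalize $\vol(\Omega)=1$. The measure algebra of $\Omega$ is complete, so by Sikorski's extension theorem the result extends to a Boolean homomorphism $\pi$ defined on all subsets of $\Lambda$. It kills negligible sets and sends Carleson sets to sets of finite perimeter. Let
\[ \mu(A)=\vol(\pi(A))\qquad(A\subseteq\Lambda). \]
This is a finitely additive probability measure, and $\Lambda$ has finite partitions into Carleson sets of arbitrarily small $\mu$-measure.

We also write $\pi$ for the induced $*$-homomorphism $\ell^\infty(\Lambda)\to L^\infty(\Omega)$. A map $p$ from $\Lambda$ to a compact metric space then induces a Borel map $\pi(p)$ from $\Omega$ to that space, characterized almost everywhere by $u\circ\pi(p)=\pi(u\circ p)$ for continuous $u$. If $p$ maps $A$ into a closed set, then $\pi(p)$ maps almost all of $\pi(A)$ into that set.

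\begin{lem}\label{lem:sum}
For each admissible $\cS$ there is $C_\cS$ such that
\[ \sum_k\mu\bigl(R_\cS^{-1}(\cT_k)\bigr)^\theta\le C_\cS \]
whenever the subfamilies $\cT_k\subseteq\cS$ are pairwise disjoint.
\end{lem}
\begin{proof}
Let $\{D_i\}_{i\in I}$ be a Carleson partition. For $J\subseteq I$ put $E_J=\pi(\bigcup_{i\in J}D_i)$. We claim that the finite numbers $\Per(E_J)$ are bounded. The argument is of Nikodym type.

Suppose that they are unbounded over the subsets of some $I'\subseteq I$. Then $I'$ splits into two parts which both have perimeter as large as we like, and the perimeters are unbounded over the subsets of one of the parts. Iterating, we get disjoint sets $J_k$ with $\Per(E_{J_k})\ge k$. The set function
\[ N\longmapsto\vol(E_{\bigcup_{k\in N}J_k})-\sum_{k\in N}\vol(E_{J_k})\qquad(N\subseteq\N) \]
is non-negative, bounded, finitely additive and zero on finite sets. It therefore vanishes on some member $N$ of an uncountable almost disjoint family of infinite sets. Hence $\bigcup_{k\in N'}E_{J_k}$ lies in the range of $J\mapsto E_J$ for every $N'\subseteq N$. Its perimeter is a finite, lower semicontinuous function of $N'\in2^N$. By Baire's theorem this function is bounded on a basic open set. Taking differences, we find that $\Per(E_{J_k})$ is bounded for $k\in N$, a contradiction.

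Since $\theta\ge1-1/Q'$, the claim and \eqref{eq:per} bound $\sum_k\vol(E_{J_k})^\theta$ uniformly over all disjoint $J_k$. Apply this to the fibres of the maps in Lemma \ref{lem:label}, and use $R_\cS^{-1}(\cT)\subseteq\bigcup_i\kappa_i^{-1}(\cT)$.
\end{proof}

Number the children of each cube by elements of $\{1,\dots,b\}$. For a finite word $w$, let $R_w$ be the corresponding descendant of $R$, if it exists. Given an admissible $\cS$, the \emph{address} $a(y)\in\Sigma=\{1,\dots,b\}^\N$ is the word leading from $R_\cS(y)$ to $\{y\}$, followed by $1$'s. Let $\nu_\cS$ be the law of $\pi(a)$. Thus $\nu_\cS[w]=\mu(a^{-1}[w])$ for each cylinder $[w]$. By \eqref{eq:small}, the points $y$ for which $R_\cS(y)$ has size at most a given bound form a $\mu$-null set.

For $R\in\cS$, say that $R_w$ is \emph{retained} if it meets the cell of $R$. In that case $R$ is the smallest member of $\cS$ containing $R_w$. Consequently,
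\begin{equation}\label{eq:ret}
\begin{gathered}
\text{if a retained $R_w$ lies in a cube $P$, then either $R\subseteq P$,}\\
\text{or $R$ is the smallest member of $\cS$ containing $P$.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem:atom}
There is an admissible $\cS$ for which $\nu_\cS$ is not purely atomic.
\end{lem}
\begin{proof}
Suppose not. For each $k\ge1$, apply Lemma \ref{lem:sep} to a finite partition into Carleson sets of measure at most $1/k$, and call the resulting family $\cS_k$. Group its cells according to which of these sets they meet. This splits $\cS_k$ into finitely many subfamilies $\cS'$ with $\mu(R_{\cS_k}^{-1}(\cS'))\le M_0/k$.

List all pairs $(k,\alpha)$, with $\alpha$ an atom of $\nu_{\cS_k}$, as $(k_i,\alpha_i)$ for $i\ge1$. The progressions $N_i=2^{i-1}+2^i\Z$ are disjoint. Choose $n_i$ so that $10^{-n_i}$ times the Carleson constant of $\cS_{k_i}$ is at most $2^{-i}$. For $R\in\cS_{k_i}$, let $w$ be the prefix of $\alpha_i$ with $n_i\le|w|<n_i+2^i$ for which the generation of $R$ minus $|w|$ lies in $N_i$. Let $\cT_i$ consist of the resulting cubes $R_w$ that exist and are retained.

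Fix a cube $P$. The members of $\cT_i$ coming from cubes $R\subseteq P$ contribute at most $2^{-i}\ell(P)^{Q-1}$ to the Carleson sum of $P$. By \eqref{eq:ret}, at most one further member lies in $P$, and its generation is in $N_i$. As $i$ varies, these further cubes have distinct generations. Hence $\cT=\cS_0\cup\bigcup_i\cT_i$ is admissible.

Fix $k$. Suppose that $k_i=k$, that $R_{\cS_k}(y)$ has generation at least $n_i+2^i$, and that the $\cS_k$-address of $y$ shares its first $n_i+2^i$ letters with $\alpha_i$. Then $R_\cT(y)\subseteq R_{\cS_k}(y)$. Finitely many of these cylinders carry as much of $\nu_{\cS_k}$ as we like, so this inclusion holds on a set of $\mu$-measure one. On that set, $R_{\cS_k}(y)$ is the smallest member of $\cS_k$ containing $R_\cT(y)$. So $\cT$ also splits into finitely many subfamilies whose cells have total measure at most $M_0/k$. Lemma \ref{lem:sum} now gives $C_\cT\ge(M_0/k)^{\theta-1}$ for every $k$, which is absurd.
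\end{proof}

Fix such an $\cS$, and write $\nu=\nu_\cS$.

\begin{lem}\label{lem:density}
There are $M$ and a Borel set $Z\subseteq\Sigma$ with $\nu(Z)>0$ such that $\nu(Z\cap[w])\le M10^{-Q|w|}$ for all words $w$.
\end{lem}
\begin{proof}
Put $\sigma(w)=10^{-(Q-1)|w|}$, and write $w\ge v$ if $w$ extends $v$. Say that an antichain $\cW$ of words is \emph{$K$-packed} if $\sum_{w\in\cW,\,w\ge v}\sigma(w)\le K\sigma(v)$ for all $v$.

For such a $\cW$, let $\cT$ consist of $\cS$ and all retained $R_w$ with $R\in\cS$ and $w\in\cW$. By \eqref{eq:ret}, $\cT$ is admissible. If $a(y)\in[w]$ with $w\in\cW$, and $R=R_\cS(y)$ has generation at least $|w|$, then $R_\cT(y)=R_w$. A retained cube determines $R$ and $w$. So Lemma \ref{lem:sum} gives
\begin{equation}\label{eq:anti}
\sum_{w\in\cW}\nu[w]^\theta<\infty.
\end{equation}

Let $\nu_0\ne0$ be the non-atomic part of $\nu$. If the lemma fails, then $\nu_0[w]^\theta/\sigma(w)$ is unbounded along the prefixes $w$ of $\nu_0$-almost every point. We claim that each $v$ with $\nu_0[v]>0$ then has a $2$-packed antichain $\cW_v$ of extensions with $\sum_{w\in\cW_v}\nu_0[w]^\theta\ge1$.

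Let $M$ be large. Choose a finite antichain $\mathcal G$ of extensions of $v$ that carries half of $\nu_0[v]$ and satisfies $\nu_0[w]^\theta\ge M\sigma(w)$ for $w\in\mathcal G$. Let $\cW\subseteq\mathcal G$ be a maximal $2$-packed subset. If $\sum_\cW\sigma\ge1/M$, take $\cW_v=\cW$.

Otherwise, call $u$ \emph{saturated} if $\sum_{w\in\cW,\,w\ge u}\sigma(w)\ge\sigma(u)$. By maximality, every member of $\mathcal G$ has a saturated prefix. The shortest such prefixes form an antichain $\mathcal U$, which is $2$-packed because $\cW$ is. Its members satisfy $\sigma(u)<1/M$. So for large $M$ they extend $v$, and they have $\nu_0[u]\le\eta$, where $\eta\to0$ as $M\to\infty$. Hence $\sum_{\mathcal U}\nu_0[u]^\theta\ge\frac12\eta^{\theta-1}\nu_0[v]\ge1$ for large $M$. This proves the claim.

Since $\nu_0$ is non-atomic, there is an infinite antichain $v_1,v_2,\dots$ of words of distinct lengths with $\nu_0[v_k]>0$. Then $\bigcup_k\cW_{v_k}$ is $3$-packed and violates \eqref{eq:anti}.
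\end{proof}

We can now define a map between the cones. By Lemma \ref{lem:sum}, the measure $(R_\cS)_*\mu$ on the Stone--\v{C}ech compactification of $\cS$ is purely atomic. Indeed, a non-atomic part could be split by finitely many disjoint clopen sets into arbitrarily small pieces. We may therefore choose one of the maps $\kappa=\kappa_i$ of Lemma \ref{lem:label}, an ultrafilter $\omega$ on $\cS$, and a set $E\subseteq\Omega$ of positive measure such that, up to null sets,
\[ E\subseteq\pi(a)^{-1}(Z),\qquad E\subseteq\pi\bigl(\{y:\kappa(y)=R_\cS(y)\in\cT\}\bigr)\quad\text{for all }\cT\in\omega. \]
By \eqref{eq:small}, $\ell(R)\to\infty$ along $\omega$. Define
\[ p(y)=j_{\ell(R)}(z_R^{-1}y)\in H,\quad\text{where }R=\kappa(y). \]
The map $p$ is bounded. Put $\phi=\pi(p):\Omega\to H$.

\begin{lem}\label{lem:ac}
We have $\phi_*(\vol|_E)\le C\vol$.
\end{lem}
\begin{proof}
Let $|w|=n$. If $R_w$ does not exist for $\omega$-almost all $R$, then $E\cap\pi(a)^{-1}[w]$ is null. Otherwise put $c_w=\lim_\omega j_{\ell(R)}(z_R^{-1}z_{R_w})$. Then $d(\phi,c_w)\le2\cdot10^{-n}$ almost everywhere on $E\cap\pi(a)^{-1}[w]$. The points $c_w$ with $|w|=n$ are $10^{-n}$-separated. So the preimage in $E$ of a ball of radius $10^{-n}$ is covered by boundedly many of these sets. By Lemma \ref{lem:density}, it has measure at most $C10^{-Qn}$.
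\end{proof}

So far we have used only the tree of cubes. The group structure enters through the next lemma. Functions on $\Omega$ are extended to $G$ by zero.

\begin{lem}\label{lem:BV}
There is a ball $B\subseteq H$ with $\vol(E\cap\phi^{-1}(B))>0$ such that
\[ \Per(\psi\circ\phi)\le C\Lip(\psi) \]
for every Lipschitz function $\psi$ supported in the concentric ball $4B$.
\end{lem}
\begin{proof}
Fix $\xi:\Lambda\to\R$ as in Lemma \ref{lem:half}. Let $v=\xi_\infty+u$, where $u:H\to\R$ is $\frac12$-Lipschitz. For $R\in\cS$ of size $\ell$, put
\[ u_R(y)=\min_{y'\in B(z_R,8\ell)}\Bigl(\ell\,u\bigl(j_\ell(z_R^{-1}y')\bigr)+\tfrac12d(y,y')\Bigr). \]
This function is $\frac12$-Lipschitz. By Pansu's theorem, $u_R/\ell-u\circ p\to0$ uniformly on $\kappa^{-1}(R)$ as $\ell\to\infty$. The set
\[ A=\bigcup_R\{y\in\kappa^{-1}(R):\xi(z_R^{-1}y)+u_R(y)>0\} \]
is Carleson by Lemma \ref{lem:half} and \eqref{eq:glue}. Using \eqref{eq:small}, we conclude that $\pi(A)$ is a set of finite perimeter with
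\begin{equation}\label{eq:sand}
\{v\circ\phi>0\}\subseteq\pi(A)\subseteq\{v\circ\phi\ge0\}.
\end{equation}

Let $Y\subseteq H$ be the set where the density of $\phi_*(\vol|_E)$ is positive. Choose a Lebesgue density point $z_0$ of $Y$ that is not an atom of $\phi_*(\vol|_\Omega)$. The functions $v$ as above with $v(z_0)=0$ form a complete metric space under $\Lip(v-v')$. Let $\mathcal V_n$ consist of those $v$ for which there is $f:\Omega\to[0,1]$ with $\Per(f)\le n$, with $f=1$ where $v\circ\phi>0$, and with $f=0$ where $v\circ\phi<0$. These sets are closed, by weak compactness and lower semicontinuity. They cover the space, by \eqref{eq:sand}. Baire's theorem gives $n$, $v_0$ and $\eta>0$ such that $v_0+\psi\in\mathcal V_n$ whenever $\psi(z_0)=0$ and $\Lip(\psi)\le3\eta$.

Put $\rho=d(z_0,\cdot)$. For $\psi$ with $\psi(z_0)=0$ and $\Lip(\psi)\le\eta$, put $h_\psi=((v_0+\psi)/\rho)\circ\phi$. We have $v_0+\psi-t\rho\in\mathcal V_n$ for $|t|\le2\eta$. So $\Per(\{h_\psi>t\})\le n$ for all but countably many such $t$. If $\psi$ vanishes outside the open set $U=\{|v_0|<\eta\rho\}$, then
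\[ (\psi/\rho)\circ\phi=\int_{-2\eta}^{2\eta}\bigl(1_{\{h_\psi>t\}}-1_{\{h_0>t\}}\bigr)\,dt, \]
so this function has perimeter at most $8\eta n$. Replacing $\psi$ by a multiple of $\rho\psi$ gives the required inequality for any ball $B$ such that the closure of $4B$ lies in $U$.

It remains to show that $\vol(U\cap Y)>0$. Choose $s\in S$ with $\xi(s)=1$, and a limit point $g$ of $j_k(s^k)$. Then $\xi_\infty(g)=1$ and $d(e,g)\le1$. So $v_0$ has opposite signs at $z_0\delta_r(g)$ and $z_0\delta_r(g^{-1})$. Since $\dim H\ge2$, we can join $g$ to $g^{-1}$ by a path avoiding $e$. Dilating this path, we find for each $r$ a zero of $v_0$ at distance comparable to $r$ from $z_0$. A ball of radius $cr$ about this zero lies in $U$. Thus $U$ has positive lower density at $z_0$, and so it meets $Y$ in positive measure.
\end{proof}

The last step follows the scheme of Pansu's differentiability theorem \cite{Pan89}. The new issue is that $\phi$ may jump in non-horizontal directions at every scale. We control these jumps by square-root cancellation between scales, in the spirit of the vertical perimeter inequalities of Naor and Young \cite{NY}.

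\begin{proof}[Proof of Theorem \ref{thm:boolean}]
After a translation and a dilation of $H$, we may assume that $B$ is the unit ball. Replace $E$ by $E\cap\phi^{-1}(B)$, and extend $\phi$ to $G$ by a constant lying outside the closure of $4B$. For $x,g\in G$ put
\[ \phi_r(x,g)=\delta_{1/r}\bigl(\phi(x)^{-1}\phi(x\,\delta_rg)\bigr). \]
In Steps 1 and 2 we fix a horizontal basis vector $X$ of $G$ and write $x_s=x\exp(sX)$.

\emph{Step 1: large increments are rare.} Let $\Delta_s(x)=d(\phi(x),\phi(x_s))$ if both points lie in $3B$, and let $\Delta_s(x)=0$ otherwise. We claim that for every finite set $I$ of non-negative integers,
\begin{equation}\label{eq:sqrt}
\sum_{k\in I}2^{-k}\vol\{\Delta_s\ge2^{-k}\}\le Cs\sqrt{|I|}.
\end{equation}

Let $\chi$ be a smooth function on $H$ that equals $1$ on $B(e,\frac18)$ and vanishes outside $B(e,\frac14)$. For $k\in I$, choose a maximal $2^{-k-3}$-separated set $\{z_{k,i}\}$ in $3B$, and put
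\[ u_k(z)=2^{-k}\sum_i\pm\chi\bigl(\delta_{2^k}(z_{k,i}^{-1}z)\bigr), \]
with independent random signs. The supports have bounded overlap. So $|u_k|\le C2^{-k}$, and the horizontal gradient $\nabla u_k$ is bounded by $C$ and is $C2^k$-Lipschitz. Let $V_j=\sum_{k\in I,\,k\le j}u_k$ and $V=\sum_{k\in I}u_k$. Splitting $V$ at the scale $d(z,z')$ gives
\[ |V(z)-V(z')|\le C\bigl(1+\max_j|\nabla V_j(z)|\bigr)\,d(z,z'). \]
Call $z$ \emph{tame} if $\max_j|\nabla V_j(z)|\le C_1\sqrt{|I|}$. By Kolmogorov's maximal inequality, we can choose $C_1$ so that each $z$ is tame with probability at least $\frac78$. Extend $V$ from the tame points to a uniformly bounded $C\sqrt{|I|}$-Lipschitz function on $H$. Multiply it by a fixed cutoff that equals $1$ on $3B$ and is supported in $4B$, and call the result $\psi$.

Suppose that $z,z'\in3B$ and $d(z,z')\ge2^{-k}$ with $k\in I$. One of the bumps in $u_k$ equals $1$ at $z$ and $0$ at $z'$. So $|V(z)-V(z')|\ge2^{-k}$ with probability at least $\frac12$. With probability at least $\frac14$, both points are also tame. Taking the smallest such $k$, we get
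\[ \mathbb E|\psi(z)-\psi(z')|\ge\tfrac18\sum\{2^{-k}:k\in I,\ 2^{-k}\le d(z,z')\}. \]
Put $z=\phi(x)$ and $z'=\phi(x_s)$, integrate over $x$, and apply Lemma \ref{lem:BV}. This proves \eqref{eq:sqrt}.

Applying \eqref{eq:sqrt} to singletons and summing over scales gives
\begin{equation}\label{eq:square}
\int_{\{\Delta_s<2^{-k}\}}\Delta_s^2\le Cs2^{-k}.
\end{equation}
Choose $s_i\to0$ so that $J_k=\lim_is_i^{-1}2^{-k}\vol\{\Delta_{s_i}\ge2^{-k}\}$ exists for every $k$. Then $\sum_{k\in I}J_k\le C\sqrt{|I|}$ for all $I$, which forces $J_k\to0$.

\emph{Step 2: horizontal derivatives.} Let $h$ be the projection of $H$ onto its horizontal layer, multiplied by a cutoff as in Step 1. By Lemma \ref{lem:BV}, $f=h\circ\phi$ has bounded variation on almost every line $s\mapsto x_s$. Let $L(x)$ be its derivative along the line. By Lebesgue's differentiation theorem, for almost every $x$ the essential variation of $s\mapsto f(x_s)-sL(x)$ on $[0,r]$ is $o(r)$. We claim that
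\begin{equation}\label{eq:der}
\phi_r(x,\exp X)\to\exp L(x)\quad\text{in measure on $E$ as }r\to0.
\end{equation}

Fix $\varepsilon\in(0,1)$. For small $r$, choose $k$ with $\varepsilon r/2<2^{-k}\le\varepsilon r$. Put $s=s_i$ and $N=\lfloor r/s\rfloor$, and consider the chain $\phi(x_{ns})$, $0\le n\le N$, for $x\in E$. We estimate four exceptional sets, in the upper limit as $i\to\infty$.
\begin{itemize}
\item The chain leaves $2B$ on a set of measure at most $Cr$. To see this, apply Lemma \ref{lem:BV} to a cutoff between $B$ and $2B$.
\item Some $\Delta_s(x_{ns})$ is at least $2^{-k}$ on a set of measure at most $2J_k/\varepsilon$.
\item Off the previous set, $\sum_n\Delta_s(x_{ns})^2$ exceeds $\sqrt\varepsilon\,r^2$ on a set of measure at most $C\sqrt\varepsilon$, by \eqref{eq:square}.
\item The sum $\sum_n|f(x_{(n+1)s})-f(x_{ns})-sL(x)|$ exceeds $\varepsilon r$ on a set whose measure tends to $0$ with $r$.
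\end{itemize}
As $r\to0$, the total measure of these sets has upper limit at most $C\sqrt\varepsilon$. For $x$ outside them, let $g_n=\delta_{1/r}(\phi(x_{ns})^{-1}\phi(x_{(n+1)s}))$. The horizontal part of $\log g_n$ is $(f(x_{(n+1)s})-f(x_{ns}))/r$. The remaining part has norm at most $Cd(e,g_n)^2$. Hence
\[ \sum_{n<N}|\log g_n-(s/r)L(x)|\le C\sqrt\varepsilon. \]
In a nilpotent Lie group, the map $(Y_n)\mapsto\log\prod_n\exp Y_n$ is Lipschitz for the $\ell^1$-norm on bounded sets, uniformly in the number of factors. So where $|L(x)|\le M$, the logarithm of $\delta_{1/r}(\phi(x)^{-1}\phi(x_{Ns}))$ lies within $C_M\sqrt\varepsilon$ of $(Ns/r)L(x)$. Let $i\to\infty$, using that translation is continuous in measure. Then let $r\to0$, $\varepsilon\to0$ and $M\to\infty$, in this order. This proves \eqref{eq:der}.

\emph{Step 3: the derivative is a homomorphism.} Let $L_a(x)$ be the derivative in the direction $X_a$. We have
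\[ \phi_r(x,gg')=\phi_r(x,g)\,\phi_r(x\,\delta_rg,g'). \]
Together with \eqref{eq:der}, rescaling of $r$, and continuity of translation in measure, this gives
\[ \phi_r\Bigl(x,\prod_i\exp(t_iX_{a_i})\Bigr)\to\prod_i\exp(t_iL_{a_i}(x))\quad\text{in measure on }E \]
for every finite product and all real $t_i$. Let $\widetilde G$ be the free nilpotent Lie group on the $X_a$, of step at least those of $G$ and $H$. The assignment $X_a\mapsto L_a(x)$ defines a graded homomorphism $\widetilde G\to H$. By the last display, for almost every $x\in E$ it kills a fixed countable dense subset of the kernel of $\widetilde G\to G$. So it descends to a graded homomorphism $D_x:G\to H$. For each $g\in G$ we have $\phi_r(x,g)\to D_x(g)$ in measure on $E$.

\emph{Step 4: the derivative is bijective.} Let $B_G$ be the closed unit ball of $G$. By dominated convergence and Fubini's theorem, there are $r_n\to0$ and a density point $x$ of $E$ such that $\phi_{r_n}(x,\cdot)\to D_x$ in measure on $B_G$. Suppose that $D_x$ is not surjective. Then $D_x(B_G)$ is a compact null set, so it has an open neighbourhood $O$ of arbitrarily small measure. For large $n$, at least half of $B(x,r_n)$ lies in $E$ and is mapped into $\phi(x)\delta_{r_n}(O)$. Lemma \ref{lem:ac} gives
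\[ cr_n^{Q'}\le Cr_n^Q\vol(O), \]
which is impossible since $Q'\le Q$. Hence $D_x$ maps each layer of $G$ onto the corresponding layer of $H$. Since $Q'\le Q$, it is an isomorphism.
\end{proof}

\section{The K-theory and classification}

We first compare $K_0$ with homology. That the comparison map below is split injective was shown by Krutoy \cite{Kru}. We need a splitting that is positive. The boundary estimate used to construct it is in the spirit of Elek \cite{Ele}.

\begin{lem}\label{lem:rank}
There are positive homomorphisms
\[ \Huf(\Gamma)\xrightarrow{\ \iota\ }K_0(C^*_u(\Gamma))\xrightarrow{\ \tau\ }\Huf(\Gamma) \]
with $\iota[1_A]=[1_A]_0$ and $\tau\iota=\mathrm{id}$.
\end{lem}
\begin{proof}
The divergence of a bounded integer flow is a finite sum of functions $1_A-1_{As}$, and these vanish in $K_0(C^*_u(\Gamma))$. So by Lemma \ref{lem:flow}, the map induced by $\ell^\infty(\Gamma)\subseteq C^*_u(\Gamma)$ descends to a positive map $\iota$.

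For $a\in M_n(C^*_u(\Gamma))$, put $\|a\|'=\sup_F\|[a,1_F]\|_{\mathrm{HS}}/|\partial F|^{1/2}$. The elements with $\|a\|'<\infty$ form a Banach $*$-algebra under $\|a\|+\|a\|'$, which contains all finite propagation operators. It is inverse-closed, because $[a^{-1},1_F]=-a^{-1}[a,1_F]a^{-1}$. Hence projections and their equivalence classes can be computed in these subalgebras. For $a,b$ in such a subalgebra,
\[ |\Tr(1_F(ab-ba))|=|\Tr(1_Fa1_{F^c}b1_F)-\Tr(1_Fb1_{F^c}a1_F)|\le2\|a\|'\|b\|'|\partial F|. \]
So the class in $\Huf(\Gamma)$ of $x\mapsto\Tr(p_{xx})$ depends only on the equivalence class of a projection $p$ in the subalgebra. This defines $\tau$.
\end{proof}

\begin{prop}\label{prop:KB}
For amenable $\Gamma$, the ordered group $K_0(C^*_u(\Gamma))$ determines $\cB(\Gamma)$.
\end{prop}
\begin{proof}
For $a,b\in K_0^+$, write $a\lesssim b$ if $a\le nb$ for some $n$. Let $\mathcal L$ be the partially ordered set associated with this preorder. For subsets of $\Gamma$, write $A\lesssim B$ if $1_A\preceq n1_B$ for some $n$. By Lemma \ref{lem:rank}, this is equivalent to $[1_A]_0\lesssim[1_B]_0$.

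Every element of $\mathcal L$ is represented by a subset. Indeed, $\Gamma$ is exact and acts freely on $\beta\Gamma$, so every closed ideal of $C^*_u(\Gamma)$ is generated by its intersection with $\ell^\infty(\Gamma)$ \cite{Sie}. The ideal is thus the closure of the directed union of the ideals generated by its projections $1_A$. If it is generated by a projection $p$ in a matrix algebra, it is therefore generated by a single $1_A$. Then $[p]_0\lesssim[1_A]_0\lesssim[p]_0$.

In $\mathcal L$, the least element consists of the negligible sets, the greatest is $\Gamma$, and joins are unions. Call $A$ and $B$ \emph{complementary} if $\Gamma\lesssim A\cup B$ and every common lower bound of $A$ and $B$ is negligible. We show that $\cB(\Gamma)$ is isomorphic to the ordered set of elements that have a complement.

Let $D$ be Carleson. Testing the relation $A\lesssim D$ on the sets $F\setminus D$ shows that it holds exactly when $A\setminus D$ is negligible. So $\cB(\Gamma)$ embeds in $\mathcal L$, and $D$ and $D^c$ are complementary.

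Conversely, let $A$ and $B$ be complementary, so that $1\preceq n1_A+n1_B$. By max-flow min-cut, we can choose a path from each point of $B(e,k)$ that either ends in $A\cup B$ or leaves $B(e,k)$, with at most $2n$ paths ending at any point of the ball and at most $C$ using any edge. Let $D_k$ be the set of points whose path ends in $A$, and let $D$ be a pointwise limit of the $D_k$. A path starting in $F$ either ends in $F$ or crosses $\partial F$. Hence $D\lesssim A$ and $D^c\lesssim B$.

Now $D^\flat\subseteq D$, and $D^\flat\lesssim D^c$ because each point of $D^\flat$ has a neighbour in $D^c$. So $D^\flat$ is negligible, and $D$ is Carleson. The set $A\setminus D$ is also a common lower bound of $A$ and $B$, so it is negligible. Thus $D\lesssim A\lesssim D$.
\end{proof}

\begin{thm}[Theorem \ref{thm:A}]\label{thm:cone}
If the uniform Roe algebras of two infinite finitely generated virtually nilpotent groups $\Gamma$ and $\Lambda$ have isomorphic ordered $K_0$-groups, then $\Gamma_\infty\cong\Lambda_\infty$.
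\end{thm}
\begin{proof}
Passing to a subgroup of finite index changes neither the ordered $K_0$-group nor the cone. So we may assume that both groups are torsion-free nilpotent. By Proposition \ref{prop:KB}, $\cB(\Gamma)\cong\cB(\Lambda)$. The only such group of growth degree one is $\Z$, and $\cB(\Z)$ has four elements. In higher degree, $\cB$ is infinite by Proposition \ref{prop:pi}. So either both groups are $\Z$, or Theorem \ref{thm:boolean} applies.
\end{proof}

\begin{thm}[Theorem \ref{thm:B}]\label{thm:class}
For infinite groups of Carnot type, conditions $(1)$--$(6)$ of Theorem \ref{thm:B} are equivalent.
\end{thm}
\begin{proof}
$(1)\Longrightarrow(2)$: Conjugate by the unitary induced by the bijection.

$(2)\Longrightarrow(3)\Longrightarrow(4)\Longrightarrow(5)$: These are immediate.

$(5)\Longrightarrow(6)$: This is Theorem \ref{thm:cone}.

$(6)\Longrightarrow(1)$: This is a known argument (compare \cite{DKLL}). Both groups have finite-index subgroups that are lattices in the same Carnot group $G$. If $\Gamma_0\le\Gamma$ is such a subgroup, of index $k$, cut a bounded fundamental domain for $\Gamma_0$ into $k$ pieces of equal volume. Their translates partition $G$ into uniformly bounded sets of equal volume. These sets are indexed by $\Gamma$, and the indexing is a coarse equivalence. Do the same for $\Lambda$. Dilations are coarse equivalences of $G$, so we may arrange that the two volumes agree. Hall's marriage theorem then gives a bijection $\Gamma\to\Lambda$ that matches intersecting sets. It is a coarse equivalence.
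\end{proof}

\begin{rem}
For locally finite groups the pair $(K_0,[1]_0)$ is a complete invariant, and the order is not needed \cite{LL}. For groups of Carnot type the roles are reversed. The unit is not needed, while the order cannot be dropped, since by \cite{FA} the pairs $(K_0,[1]_0)$ of $\Z$ and $\Z^3$ are isomorphic.
\end{rem}

\begin{rem}
The second half of the proof of Proposition \ref{prop:KB} also recovers $\cB(\Gamma)$ from the ordered group $\Huf(\Gamma)$. Indeed, every positive class is represented by a non-negative integer-valued function, which has the same image in $\mathcal L$ as its support. So Theorems \ref{thm:A} and \ref{thm:B} remain true with $\Huf$ in place of $K_0$.
\end{rem}

Our methods leave two natural problems open.

\begin{question}
Does $(K_0,K_0^+,[1]_0)$ classify the uniform Roe algebras of all finitely generated nilpotent groups? Must a finitely generated group be virtually nilpotent if its uniform Roe algebra has the same ordered $K_0$-group as that of a nilpotent group?
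\end{question}

\section{Uniform Roe algebras of lamplighter groups}

Let $L$ be a finite group of order $q\ge2$, and identify its elements with the digits $0,\dots,q-1$, the identity being $0$. Encode an element of $L\wr\Z$ as $(h,a,b)\in\Z\times\Z_{\ge0}\times\Z_{\ge0}$. Here $h$ is the position of the lamplighter, the base $q$ digits of $a$ are the lamps at $h,h+1,\dots$, and those of $b$ are the lamps at $h-1,h-2,\dots$. For a suitable generating set, the Cayley graph $X_q$ has the edges
\[ (h,a,b)\ \text{---}\ (h+1,\lfloor a/q\rfloor,qb+j),\qquad0\le j<q. \]
Let $X_q^+$ be obtained by adding the edges that change $a$ or $b$ by one. For a finitely supported function $g$, let $\|\nabla g\|$ and $\|\nabla^+g\|$ be the sums of $|g(v)-g(v')|$ over the edges of $X_q$ and $X_q^+$, respectively.

We compare different values of $q$ through the geometry of Sol. Digit expansions have been used in a similar way to construct measure equivalences \cite{DKLT,DKT}. The point here is that the new edges change the coarse geometry, but not the size of boundaries.

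\begin{lem}\label{lem:carry}
We have $\|\nabla^+g\|\le9\|\nabla g\|$.
\end{lem}
\begin{proof}
Let $Ug(v)$ be the average of $g$ over the $q$ neighbours of $v$ at the next height. Then
\[ U^ig(h,a,b)=q^{-i}\sum_{0\le j<q^i}g(h+i,\lfloor a/q^i\rfloor,q^ib+j). \]
Put $\varphi=|g-Ug|$, so that $\|\varphi\|_1\le\|\nabla g\|$. Let $a\ge1$, and let $k$ be least with $q^k\nmid a$. Then $U^kg$ takes the same value at $(h,a,b)$ and $(h,a-1,b)$. Hence
\[ |g(h,a,b)-g(h,a-1,b)|\le\sum_{i\ge0:\ q^i\mid a}\bigl(U^i\varphi(h,a,b)+U^i\varphi(h,a-1,b)\bigr). \]
For fixed $i$, each of the two terms sums to at most $q^{-i}\|\varphi\|_1$ over all $h$, all $b$ and all positive multiples $a$ of $q^i$. So the edges that change $a$ contribute at most $4\|\nabla g\|$. The automorphism $(h,a,b)\mapsto(-h,b,a)$ of $X_q$ gives the same bound for $b$.
\end{proof}

\begin{thm}[Theorem \ref{thm:C}]\label{thm:lamp}
For all non-trivial finite groups $L$ and $L'$, the algebras $C^*_u(L\wr\Z)$ and $C^*_u(L'\wr\Z)$ have isomorphic ordered $K_0$-groups with unit. For $L=\Z/2$ and $L'=(\Z/2)^3$, they have isomorphic Elliott invariants but are not isomorphic.
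\end{thm}
\begin{proof}
Lamplighter groups over $\Z$ have asymptotic dimension one, being extensions of $\Z$ with locally finite kernel \cite{DS}. In asymptotic dimension at most one, Li and Willett \cite{LW} showed that $K_0(\ell^\infty(\Gamma))\to K_0(C^*_u(\Gamma))$ is surjective. So $\iota$ is an order isomorphism by Lemma \ref{lem:rank}, and it suffices to compare the groups $\Huf$.

Let $q=|L|$ and $q'=|L'|$. Associate with the vertex $(h,a,b)$ of $X_q$ the box
\[ [aq^h,(a+1)q^h)\times[bq^{-h},(b+1)q^{-h})\times[h\log q,(h+1)\log q). \]
These boxes partition $[0,\infty)^2\times\R$, and each has volume $\log q$. Two vertices are at bounded distance in $X_q^+$ exactly when their boxes contain points $(x,y,t)$ and $(x',y',t')$ for which $|t-t'|$, $e^{-t}|x-x'|$ and $e^t|y-y'|$ are bounded. This condition does not involve $q$. So intersection of boxes defines a coarse equivalence between $X_q^+$ and $X_{q'}^+$.

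Define $T:\ell^\infty(X_q,\R)\to\ell^\infty(X_{q'},\R)$ by viewing a function as constant on the $q$-boxes and averaging it over the $q'$-boxes. Define $T'$ in the opposite direction in the same way. Both maps are positive and unital, and $T'$ is a positive multiple of the transpose of $T$. For finitely supported $g$ on $X_{q'}$, the coarse equivalence and Lemma \ref{lem:carry} give
\[ \|\nabla T'g\|+\|TT'g-g\|_1\le C\|\nabla^+g\|\le9C\|\nabla g\|. \]
By the coarea formula, $f\succeq0$ if and only if $\langle f,g\rangle\ge-C\|\nabla g\|$ for some $C$ and all finitely supported $g\ge0$. Hence $T$ preserves $\preceq$, and $TT'f\sim f$ for every $f$ on $X_{q'}$. By symmetry, $T$ and $T'$ induce mutually inverse unital order isomorphisms of the groups $\Huf$.

The tracial states of a uniform Roe algebra of a group correspond to the invariant means, via the diagonal expectation. By Lemma \ref{lem:flow}, these are exactly the states of $\Huf$. So the isomorphism also identifies the trace simplices and their pairings with $K_0$.

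Finally, $(\Z/2)^3\wr\Z$ is a subgroup of index three in $(\Z/2)\wr\Z$. Their uniform Roe algebras are therefore Morita equivalent and have the same $K_1$-group, so the Elliott invariants agree. Dymarz \cite{Dym} proved that there is no bijective quasi-isometry between these two groups. By bijective rigidity \cite{WW,Vig}, the algebras are not isomorphic.
\end{proof}

\begin{rem}
Eskin, Fisher and Whyte \cite{EFW} showed that $L\wr\Z$ and $L'\wr\Z$ are quasi-isometric only if $|L|$ and $|L'|$ are powers of a common integer. By \cite{BBFKVW}, the algebras $C^*_u((\Z/p)\wr\Z)$, for $p$ prime, are therefore pairwise not even Morita equivalent, although they share one ordered $K_0$-group with unit.
\end{rem}

\end{document}
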